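\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Orb}{\mathscr{O}}
\newcommand{\AN}[1]{\mathscr{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rad}{rad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthms}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Non-algebraic moduli spaces of algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

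\begin{document}
\begin{abstract}
We show that the GAGA principle for moduli of curves fails in higher dimension. A compact fine moduli space of smooth projective varieties, consisting of an entire deformation class, can be a complex torus without meromorphic functions, a quotient of $\PGL_k(\C)$, or an elliptic curve with transcendental $j$-invariant. Proper non-algebraic moduli stacks already occur for simply connected threefolds.
\end{abstract}
\maketitle

\section{Introduction}
A moduli problem for projective varieties may be posed algebraically or analytically. For curves, J.~Hall proved that compact solutions of the analytic problem are algebraic: every proper Deligne--Mumford open substack of the analytic stack of curves is algebraizable \cite[Thms.~3 and 5.3]{Hall} (see also \cite{Hall14}). In particular, this holds for the modular compactifications of $\AN{M}_{g,n}$. We ask whether the same is true in higher dimension. This is a form of the oldest question of moduli theory, whether algebraic varieties are parameterized by algebraic varieties (cf.\ \cite{Kol18}).

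Let $\AN{M}$ be the stack of compact K\"ahler manifolds. Its objects, which we call \textbf{families}, are the smooth proper morphisms of analytic spaces with connected K\"ahler fibers. No polarization is chosen. A \textbf{component} of $\AN{M}$ is the open and closed substack given by one deformation equivalence class. If a component is a complex manifold $N$, then $N$ is a fine moduli space in the strongest sense. It carries a universal family, its members have no non-trivial automorphisms, and it contains all of their small deformations and all of their smooth K\"ahler limits.

Fix an imaginary quadratic field $K\subset\C$, with ring of integers $O$, and an associative unital $K$-algebra $B$ of finite dimension $d\geq 2$. Fix also an $O$-order $R\subset B$ and an integer $m\geq3$. Set
\[
G=(B\otimes_K\C)^\times/\C^\times,\qquad
\Gamma=\{\gamma\in R^\times:\gamma\equiv1 \bmod mR\}.
\]
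Then $\Gamma$ is a discrete subgroup of the complex Lie group $G$. Our main result is

\begin{mainthms}\label{thm:main}
The complex manifold $G/\Gamma$ is a component of $\AN{M}$. Every member of this component is a smooth projective variety of dimension $4d$. If $B/\rad B$ is a division algebra, then the component is compact.
\end{mainthms}

Varying the algebra $B$, we obtain

\begin{mainthms}\label{thm:apps}
Each of the following occurs as a compact component of $\AN{M}$, all of whose members are projective.
\begin{enumerate}
\item For each $k\geq2$, a complex torus of dimension $k$ with no non-constant meromorphic functions.
\item For each $k\geq2$, a quotient of $\PGL_k(\C)$ by a lattice. It has no non-constant meromorphic functions, and it is not bimeromorphic to a K\"ahler manifold.
\item An elliptic curve with transcendental $j$-invariant.
\end{enumerate}
\end{mainthms}

With a polarization the situation is different. Moduli spaces of non-uniruled polarized manifolds are algebraic spaces (see \cite{Vie,Sch}). They can have arbitrary singularities defined over $\Z$, by R.~Vakil \cite{Vak}. The closest earlier work is that of J.~Koll\'ar \cite{Kol06}, who found separated moduli spaces of smooth polarized varieties which are not quasi-projective. These are still algebraic spaces. Without a polarization it is classical that moduli spaces can be non-Hausdorff, and L.~Meersseman \cite{Mee} studies them as analytic stacks. We know of no earlier example in which projective manifolds have a compact Hausdorff moduli space that is not algebraic.

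If finite stabilizers are allowed, as they are in \cite{Hall}, then dimension three is enough.

\begin{mainthms}\label{thm:three}
There is a component of $\AN{M}$ of the form $[N/\Delta]$, where $N$ is a two-dimensional complex torus with no non-constant meromorphic functions and $\Delta$ is a finite group, all of whose members are simply connected projective threefolds. In particular, this smooth and proper Deligne--Mumford analytic stack is not algebraizable.
\end{mainthms}

These threefolds are obtained from a rigid Calabi--Yau threefold by blowing up one point and four rational curves.

The proofs of Theorems \ref{thm:main} and \ref{thm:three} have the same shape. We construct a rigid variety with an infinite discrete automorphism group, and then blow up a variable quadric inside an exceptional divisor. The idea of blowing up a variable center in a variety with prescribed automorphisms comes from \cite{Kol06}. The idea of controlling deformations of a torus by blowing up graphs of endomorphisms is due to C.~Voisin \cite{Voi}. Blow-ups inside exceptional divisors were used by J.~Lesieutre \cite{Les} to cut down automorphism groups. What is new is a choice of centers for which the discrete group acts properly and cocompactly on the space of \emph{all} deformations, and for which a degeneration of the center has no smooth K\"ahler limit.

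Finally, we identify the obstruction to GAGA. For a family $f:\AN{X}\to N$ over a connected manifold, the \textbf{N\'eron--Severi monodromy} is the action of $\pi_1(N)$ on the rational N\'eron--Severi group of a very general fiber. The next result uses only standard methods, and is proved in Appendix \ref{app:mon}.

\begin{mainthms}\label{thm:mon}
Let $N$ be a compact connected complex manifold which is an open substack of $\AN{M}$, and whose members are projective. The universal family $\AN{X}\to N$ is algebraizable if and only if its N\'eron--Severi monodromy is finite. In particular, $N$ is algebraizable if every homomorphism $\pi_1(N)\to\GL_r(\Z)$ has finite image.
\end{mainthms}

\begin{rem}
The moduli spaces above are open in the stack of all compact complex manifolds. We prove that they are closed only among K\"ahler manifolds, and we do not know whether their members have smooth non-K\"ahler limits. We also do not treat the case of surfaces.
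\end{rem}

\tableofcontents

\subsection{Notation}
Complex manifolds are Hausdorff. A proper analytic object is \textbf{algebraizable} if it is the analytification of a proper algebraic one. For a $K$-vector space $E$, we write $E_\C=E\otimes_K\C$. The space of lines in a vector space $T$ is $\PP(T)$. Projective bundles of locally free sheaves parameterize quotients. For a birational morphism $Y\to V$ of smooth varieties, the \textbf{discrepancy} of a prime divisor on $Y$ is its coefficient in the Jacobian divisor $K_{Y/V}$.

\section{Examples}
We first indicate why the familiar pathologies do not answer our question, and then give some small cases of Theorem \ref{thm:main}.

\begin{ex}
The component of $\PP^1\times\PP^1$ contains all of the Hirzebruch surfaces $\FF_{2k}$, and it is not Hausdorff. The components of abelian surfaces and of K3 surfaces are not Hausdorff either, and most of their members are not projective.
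\end{ex}

\begin{ex}
For $B=K\times K$, the group $\Gamma$ is trivial and the component is $\C^\times$. Thus some hypothesis on $B$ is needed for compactness.
\end{ex}

\begin{ex}
Let $B=K[\epsilon]/(\epsilon^2)$ and $R=O[\epsilon]$. The component is the elliptic curve $\C/mO$. Its members are birational to a fixed abelian variety, on which the infinite group $\Gamma$ acts faithfully by group automorphisms (\S\ref{sec:main}). The stabilizer of a polarization is finite, so the N\'eron--Severi monodromy is infinite. Hence the universal family is not algebraizable, although its base and all of its fibers are projective.
\end{ex}

\begin{ex}
Let $B$ be the algebra of upper triangular $3\times3$ matrices over $\Q(i)$ with constant diagonal, and let $R$ consist of those with entries in $\Z[i]$. Then $G$ is the complex Heisenberg group, and the component is a finite \'etale cover of the Iwasawa manifold.
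\end{ex}

In each case of Theorem \ref{thm:main}, the quotient of the algebraic variety $G$ by $\Gamma$ exists as an algebraic space. Its diagonal is not quasi-compact when $\Gamma$ is infinite. This is the hypothesis of the GAGA theorems in \cite{Hall} that fails here (cf.\ \cite[Ex.~2.1]{Hall}).

\section{Preliminaries}\label{sec:prelim}
Let $\pi:\widetilde Y\to Y$ be the blow-up of a compact complex manifold along a submanifold $Z$ of codimension at least two. Then $R\pi_*T_{\widetilde Y}=\ker(T_Y\to N_{Z/Y})$, so there is an exact sequence
\begin{equation}\label{eq:blow}
0\to H^0(T_{\widetilde Y})\to H^0(T_Y)\to H^0(N_{Z/Y})\xrightarrow{\delta}
H^1(T_{\widetilde Y})\to H^1(T_Y)\to H^1(N_{Z/Y}).
\end{equation}
Up to sign, $\delta$ is the Kodaira--Spencer map obtained by moving $Z$. Moreover, every small deformation of $\widetilde Y$ over a ball is the blow-up of a deformation of $Y$ along a deformation of $Z$. For these facts see \cite{Kod,FN,Hor}.

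We will use the following form of a lemma of Matsusaka and Mumford \cite{MM}.

\begin{lem}\label{lem:MM}
Let $\alpha:\AN{Y}\to\AN{V}$ and $\alpha':\AN{Y}'\to\AN{V}$ be proper bimeromorphic morphisms of normal analytic spaces. Suppose that $\AN{Y}\dashrightarrow\AN{Y}'$ is an isomorphism in codimension one, and that it takes a Cartier divisor $\AN{D}$ to a Cartier divisor $\AN{D}'$. If these divisors are ample on all fibers of $\alpha$ and $\alpha'$ respectively, then $\AN{Y}\cong\AN{Y}'$ over $\AN{V}$.
\end{lem}
\begin{proof}
Both divisors are relatively ample locally on $\AN{V}$ \cite[\S1]{Nak}. By normality, $\alpha_*\Orb(k\AN{D})=\alpha'_*\Orb(k\AN{D}')$ for all $k$. Now take the relative $\mathrm{Proj}$.
\end{proof}

Next we describe the varieties to be studied. Let $\beta:Y\to V$ be a birational morphism of smooth projective varieties of dimension $n\geq3$. Fix $o\in V$ and set $T=T_oV$. We assume:
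\begin{enumerate}
\item[(Q1)] There are finitely many non-zero subspaces $T_i\subset T$, of codimension at least two and meeting pairwise in $0$, with the following property. Over an analytic chart $(V,o)\cong(T,0)$, the map $\beta$ is the blow-up of $0$, followed by the blow-up of the strict transforms of the $T_i$.
\end{enumerate}
Thus $D=\beta^{-1}(o)$ is the blow-up of $\PP(T)$ along the disjoint subspaces $\PP(T_i)$. Let $H$ be the pullback of a hyperplane to $D$, let $e_i\subset D$ be the exceptional divisors, and set
\[
L=2H-\sum_i e_i,\qquad P=|L|.
\]
The projective space $P$ parameterizes the quadrics in $\PP(T)$ containing every $\PP(T_i)$. For $a\in P$, write $q_a$ for an equation of the quadric and $Z_a\subset D$ for the member of $|L|$. Let $P^\circ\subset P$ be the locus where $Z_a$ is smooth.

\begin{defn}
The pair $(\beta,o)$ is a \textbf{quadric datum} if it satisfies (Q1) and
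\begin{enumerate}
\item[(Q2)] $P^\circ$ is non-empty, and $Z_a$ is connected for $a\in P^\circ$;
\item[(Q3)] $H^0(Y,T_Y)=H^1(Y,T_Y)=0$;
\item[(Q4)] no prime divisor on $Y$ has discrepancy $n$ over $V$.
\end{enumerate}
\end{defn}

Fix a quadric datum. For $a\in P$, let $\pi_a:X_a\to Y$ be the blow-up of $Z_a$, with exceptional divisor $\Theta_a$, and set $\alpha_a=\beta\pi_a$. Locally, $Z_a$ is given by $t=f=0$, where $t$ is an equation of $D$ and $f$ is a function of the remaining coordinates. Hence $X_a$ is locally the hypersurface $tu=fv$ in $Y\times\PP^1$. It follows that
\begin{equation}\label{eq:smooth}
X_a\text{ is smooth if and only if }a\in P^\circ.
\end{equation}
We obtain a smooth projective family $\AN{X}\to P^\circ$, whose fibers we call \textbf{standard}. The divisor $D$ has discrepancy $n-1$. So, by (Q4), if $a\in P^\circ$ then $\Theta_a$ is the only prime divisor on $X_a$ of discrepancy $n$.

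\begin{lem}\label{lem:univ}
For $a\in P^\circ$ we have $H^0(T_{X_a})=0$, and the germ of $\AN{X}\to P^\circ$ at $a$ is the universal deformation of $X_a$.
\end{lem}
\begin{proof}
Set $Z=Z_a$. There is an exact sequence
\[
0\to\Orb_Z(L)\to N_{Z/Y}\to\Orb_Z(-H)\to0.
\]
The last term has no sections, and $H^1(\Orb_D)=0$. Therefore $H^0(N_{Z/Y})=T_aP$. By \eqref{eq:blow} and (Q3), we have $H^0(T_{X_a})=0$, and the Kodaira--Spencer map $T_aP\to H^1(T_{X_a})$ is bijective. Since $P$ is smooth, its germ at $a$ is the Kuranishi space. The Kuranishi family is universal because $H^0(T_{X_a})=0$.
\end{proof}

The next lemma says that the relative ample cone does not shrink when the quadric degenerates. This is what will exclude smooth limits.

\begin{lem}\label{lem:ample}
Let $M$ be a divisor on $Y$ and let $c\in\Z$. If $\pi_a^*M-c\Theta_a$ is ample on $\alpha_a^{-1}(o)$ for one $a\in P^\circ$, then this holds for every $a\in P$.
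\end{lem}
\begin{proof}
By (Q1), a neighborhood of $D$ in $Y$ is a neighborhood of the zero section in the line bundle $\Orb_D(-H)$. Let $r$ be the projection to $D$. On this neighborhood, the ideal of $Z_a$ is a quotient of $r^*(\Orb(H)\oplus\Orb(-L))$. Hence, for every $a\in P$, the reduced fiber $\alpha_a^{-1}(o)$ embeds in
\[
\Pi=\PP_D(\Orb(H)\oplus\Orb(-L)),
\]
and $\Orb(-\Theta_a)$ restricts to $\Orb_\Pi(1)$. The image is the union of $\Pi|_{Z_a}$ and the section given by the quotient $\Orb(-L)$.

Write $M$ also for its restriction to $D$. Our hypothesis says that $c>0$, that $M'=M-cL$ is ample on $D$, and that $M+cH$ is ample on one member $Z$ of $|L|$. For small $\varepsilon>0$, the class
\[
M+cH-\varepsilon M'=(1-\varepsilon)M'+cH+cZ
\]
is ample on $Z$. The right side shows that it is non-negative on every curve not contained in $Z$. Thus it is nef, and so $M+cH$ is ample on $D$. Therefore $\Orb_\Pi(c)\otimes\Orb(M)$ is ample on all of $\Pi$.
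\end{proof}

\section{Arithmetic quotients as moduli spaces}\label{sec:main}
Theorems \ref{thm:main} and \ref{thm:three} will both follow from the next proposition. Fix a quadric datum and a family $\AN{Y}\to S$. An $S$-morphism $\alpha:\AN{Y}\to V\times S$ is \textbf{standard over} an open set $U\subset S$ if there are a holomorphic map $a:U\to P^\circ$ and an isomorphism $\AN{Y}_U\cong a^*\AN{X}$ over $V\times U$.

\begin{prop}\label{prop:crit}
Let $\Gamma$ be a group of automorphisms of $V$ which fix $o$ and lift to $Y$, so that $\Gamma$ acts on $\AN{X}\to P^\circ$. Suppose that the following conditions hold.
\begin{enumerate}
\item\label{it:iso} Every isomorphism $X_a\to X_{a'}$, with $a,a'\in P^\circ$, is induced by an element of $\Gamma$.
\item\label{it:ext} Let $\AN{Y}\to S$ be a family over a ball whose center is a limit of points with standard fibers. Then, over every sufficiently small concentric ball, there is a morphism to the constant family $V$ which is standard over some non-empty open set.
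\end{enumerate}
Then $[P^\circ/\Gamma]\to\AN{M}$ is an equivalence onto a component.
\end{prop}

We prove this at the end of the section. First we construct the quadric datum for Theorem \ref{thm:main}.

Let $E=B\oplus B$, and let $E^\vee$ be its $K$-dual. Write elements of $W=E\oplus E^\vee$ as $(x,y;\xi,\eta)$. Set $T=W_\C$ and $n=4d\geq8$. For $b\in B$ define
\[
E_b=\{(x,xb):x\in B\},\qquad E_\infty=0\oplus B.
\]
For $b\in B\cup\{\infty\}$, set $W_b=E_b\oplus E_b^\perp$, where $E_b^\perp\subset E^\vee$ is the annihilator. If $b-b'$ is invertible, or if $b\in B$ and $b'=\infty$, then $E=E_b\oplus E_{b'}$, and so $W_b\cap W_{b'}=0$.

Fix $\omega\in K\setminus\Q$. Choose a finite set $I\subset B$ which spans $B$ and contains $0,1,m,\omega$, and two further elements $b_1,b_2$, such that all differences of distinct elements of $I\cup\{b_1,b_2\}$ are invertible. This is possible because $b+t$ is invertible for all but finitely many $t\in K$. Choose also distinct lines $\ell_1,\dots,\ell_s\subset E^\vee$, contained in no $E_b^\perp$ with $b\in I\cup\{\infty\}$, such that over $\C$:
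\begin{enumerate}
\item[(a)] no non-zero quadratic form on $E^\vee_\C$ vanishes on every $\ell_j$;
\item[(b)] $\ell_1,\dots,\ell_{2d+1}$ is a projective frame, in whose coordinates $\ell_{2d+2}$ is not a real point;
\item[(c)] every linear automorphism of $E^\vee_\C$ permuting the $\ell_j$ is a scalar.
\end{enumerate}
For large $s$ these conditions hold on a dense open subset of $\PP(E_\C^\vee)^s$, and such a set contains $K$-points. This is clear for (a) and (b). For (c), suppose that $g$ induces a permutation $\sigma$ with $\sigma(j)\neq j$. Choose $2d+1$ indices $i$ different from $j$ and $\sigma^{-1}(j)$. The corresponding lines $\ell_i,\ell_{\sigma(i)}$ determine $g$ up to scalars. Then $\ell_j=g^{-1}\ell_{\sigma(j)}$ is determined by the other lines, which is false for a general configuration.

Let $\{T_i\}$ be the collection of the complexifications of
\[
W_b\quad(b\in I\cup\{\infty\}),\qquad E_{b_1},\ E_{b_2},\qquad \ell_1,\dots,\ell_s.
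\]
These subspaces meet pairwise in $0$. Their dimensions are $2d$, $d$ and $1$ respectively.

\begin{lem}\label{lem:lin}
The collection $\{T_i\}$ has the following properties.
\begin{enumerate}
\item\label{it:quad} The quadratic forms on $T$ vanishing on every $T_i$ are
\[
q_a(x,y;\xi,\eta)=\xi(ax)+\eta(ay),\qquad a\in B_\C.
\]
If $a$ is invertible, then $q_a$ is non-degenerate. Otherwise, its kernel is not contained in $\bigcup T_i$.
\item\label{it:aut} The linear automorphisms of $T$ permuting the $T_i$ are the maps
\[
(x,y;\xi,\eta)\mapsto(\gamma x,\gamma y;c\xi,c\eta),\qquad \gamma\in B_\C^\times,\ c\in\C^\times.
\]
They preserve each $T_i$.
\item\label{it:anti} A $\C$-antilinear endomorphism of $T$ preserving each $T_i$ is zero.
\end{enumerate}
\end{lem}
\begin{proof}
We omit the subscript $\C$. An additive endomorphism of $E$ preserving $E_0$, $E_\infty$ and $E_1$ has the form $(\psi,\psi)$. It preserves $E_b$ exactly when $\psi(xb)=\psi(x)b$ for all $x$. Suppose that this holds for every $b\in I$. If $\psi$ is linear, then it is left multiplication by an element of $B$, since $I$ spans. If $\psi$ is antilinear, then taking $b=\omega$ gives $\psi=0$.

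For \eqref{it:quad}, let $q$ vanish on every $T_i$. By (a), it vanishes on $E^\vee$. Since it vanishes on $E_0$ and $E_\infty$, its restriction to $E$ is a bilinear form $h(x,y)$. We have $h(x,xb)=0$ for $b\in I$, hence for all $b\in B$. Thus $h(x,-)=0$ for invertible $x$, and $h=0$ by density. So $q$ is a pairing of $E$ with $E^\vee$, given by an endomorphism of $E$. Vanishing on $W_b$ means that this endomorphism preserves $E_b$. By the first paragraph, $q=q_a$. The converse is clear, as is non-degeneracy for invertible $a$. If $ax=0$ with $x\neq0$, then the kernel contains $(x,0;0,0)\in W_0$ and $(0,x;0,0)\in W_\infty$. It therefore lies in no single $T_i$, hence not in their union.

For \eqref{it:aut}, comparing dimensions shows that such a map preserves $E=E_{b_1}+E_{b_2}$ and permutes the $\ell_j$. By (c), it is a scalar on $E^\vee$. It therefore preserves each $W_b\cap E^\vee$, hence each $W_b$, hence each $E_b$, for $b\in I\cup\{\infty\}$. Now apply the first paragraph. The converse is clear.

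For \eqref{it:anti}, such a map preserves $E$ and $E^\vee$. It vanishes on $E$ by the first paragraph. On $E^\vee$ it preserves the frame in (b), so in those coordinates it is a multiple of complex conjugation. Since it also preserves $\ell_{2d+2}$, the multiple is zero.
\end{proof}

Let $R^\vee=\Hom_O(R,O)$ and set
\[
V=T/(R^2\oplus(R^\vee)^2),\qquad o=0.
\]
This torus is isogenous to $(\C/O)^n$, so it is an abelian variety. Each $T_i$ is defined over $K$, so it is the tangent space of an abelian subvariety $A_i$. Let $\Sigma$ be the finite set of points lying on at least two of the $A_i$. It contains $o$.

We index the $A_i$ so that $A_0$ corresponds to $W_0$. Since $R\cap K=O$, the $O$-module $R/O$ is projective, and there is $\eta_0\in R^\vee$ with $\eta_0(1)=1$. Consider the non-zero point
\[
p=(1/m,\,0;\,0,\,\eta_0/m)=(1/m,\,1;\,-\eta_0,\,\eta_0/m)\in V.
\]
The two representatives lie in $W_0$ and $W_m$, so $p\in\Sigma\cap A_0$. We perform three blow-ups:
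\[
\beta:Y\longrightarrow Y_2\longrightarrow Y_1\longrightarrow V.
\]
First, $Y_1$ is the blow-up of $\Sigma$. The strict transforms $\widetilde A_i\subset Y_1$ are disjoint, and $Y_2$ is their blow-up. Let $D_x$ ($x\in\Sigma$) and $F_i$ be the exceptional divisors on $Y_2$. Finally, $Y$ is the blow-up of $C=D_p\cap F_0$. This last step imposes a level structure.

\begin{lem}\label{lem:datum}
The pair $(\beta,o)$ is a quadric datum, and $P^\circ=G$.
\end{lem}
\begin{proof}
Condition (Q1) is clear. By Lemma \ref{lem:lin}\eqref{it:quad}, we have $P=\PP(B_\C)$. If $a$ is invertible, then $Z_a$ is the blow-up of a smooth quadric along disjoint linear subspaces. Otherwise the quadric has a singular point outside the $\PP(T_i)$, and so $Z_a$ is singular. Thus $P^\circ=G$ and (Q2) holds.

The divisors $F_i$ have discrepancy at most $n-2$, and the $D_x$ have discrepancy $n-1$. The divisor over $C$ has discrepancy
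\[
(n-1)+(n/2-1)+1=3n/2-1>n.
\]
This proves (Q4).

It remains to prove (Q3). A vector field on $Y$ descends to a vector field on $V$ vanishing at $o$, so it is zero. Let $N_i$ be the trivial normal bundle of $A_i$, with fiber $T/T_i$. The normal bundle of $\widetilde A_i$ is the pullback of $N_i$, twisted by minus the exceptional divisor. Its derived direct image is $I_{\Sigma\cap A_i}N_i$, which has no sections. By \eqref{eq:blow},
\[
H^1(T_{Y_2})=\ker\Big(H^1(V,I_\Sigma T_V)\to\bigoplus_i H^1(A_i,I_{\Sigma\cap A_i}N_i)\Big).
\]
Let $\theta$ be in this kernel. Its image in $H^1(V,T_V)$ is an antilinear endomorphism $\mu$ of $T$. The image of $\mu$ in $H^1(A_i,N_i)$ is the induced map $T_i\to T/T_i$, and this vanishes. By Lemma \ref{lem:lin}\eqref{it:anti}, $\mu=0$.

Hence $\theta$ is the coboundary of some $(v_x)\in T^\Sigma$, and we may take $v_o=0$. Since $\theta$ is in the kernel, the class of $v_x$ in $T/T_i$ is independent of $x\in\Sigma\cap A_i$. Thus $v_x\in T_i$ whenever $x\in A_i$. Each $x$ lies on two of the $A_i$, so $v_x=0$. This shows that $H^1(T_{Y_2})=0$.

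Finally, $N_{C/Y_2}=\Orb_C(D_p)\oplus\Orb_C(F_0)$, and $C$ is a $\PP^{2d-1}$-bundle over $\PP^{2d-1}$. The first summand is the pullback of $\Orb(-1)$ from the base. The second is $\Orb(-1)$ on the fibers. Neither has sections, so \eqref{eq:blow} gives $H^1(T_Y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma\in\Gamma$ act on $V$ by $(x,y;\xi,\eta)\mapsto(\gamma x,\gamma y;\xi,\eta)$. This fixes $o$ and $p$ and preserves each $A_i$, so it lifts to $Y$. The action on $P^\circ=G$ is $a\mapsto a\gamma^{-1}$. We check the two conditions of Proposition \ref{prop:crit}.

\textbf{Isomorphisms.} The map $\alpha_a$ is the Albanese morphism of $X_a$. So an isomorphism $X_a\to X_{a'}$ covers an affine automorphism $g$ of $V$. There is exactly one exceptional divisor of discrepancy $n$, and exactly one of discrepancy $3n/2-1$. Their centers are $o$ and $p$, so $g$ fixes both points. Also, $g$ permutes the $A_i$, which are the centers of positive dimension.

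Hence $g$ is given by a pair $(\gamma,c)$ as in Lemma \ref{lem:lin}\eqref{it:aut}. Since $g$ preserves the lattice, $\gamma\in R^\times$ and $c\in O^\times$. Since $g$ fixes $p$, we have $\gamma-1\in mR$ and $(c-1)\eta_0\in mR^\vee$. Evaluating at $1$ gives $c-1\in mO$. But $|c-1|\leq2<m$, so $c=1$. Thus $g\in\Gamma$.

\textbf{Extension.} Let $\AN{Y}\to S$ be as in condition \eqref{it:ext}, with $S$ small enough that there is a section. By Lemma \ref{lem:univ}, the family is pulled back from $\AN{X}$ over some non-empty connected open set $U$. The period map of $H^1$ is constant on $U$, hence on $S$. So the relative Albanese morphism has the form $\alpha:\AN{Y}\to V\times S$. Over $U$, it differs from the standard morphism by translation by a holomorphic map $t:U\to V$. We must show that $t$ extends to $S$.

The map $\alpha$ has degree one on every fiber, so its Jacobian divisor contains no fiber. Each component of this divisor therefore surjects onto $S$. Restricting to $U$, we see that exactly one component has multiplicity $n$. Its image in $V\times S$ is irreducible, and over $U$ it is the graph of $t$. So it is the graph of a meromorphic map $S\dashrightarrow V$. This map is holomorphic, since $S$ is smooth and $V$ is a torus. Subtracting it from $\alpha$ gives a morphism which is standard over $U$.

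\textbf{The quotient.} We now know that $[G/\Gamma]$ is a component of $\AN{M}$. A scalar in $\Gamma$ is a unit of $O$ congruent to $1$ modulo $m$, hence equals $1$. So $\Gamma$ embeds in $G$. Let $G^1\subset B_\C^\times$ be the subgroup on which the determinant of left multiplication has modulus one. The map $G^1\to G$ is surjective with compact kernel, and $R^\times$ is discrete in $G^1$. Hence $\Gamma$ is discrete in $G$, and $[G/\Gamma]=G/\Gamma$ is a complex manifold.

The group $G^1$ consists of the real points of the norm one group of the $\Q$-algebra $B$, and $\Gamma$ is an arithmetic subgroup. If $B/\rad B$ is a division algebra, then this $\Q$-group contains no non-trivial split torus. In that case $G^1/\Gamma$ is compact \cite[\S11]{BHC}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
By Lemma \ref{lem:univ}, a family is pulled back from $\AN{X}$ near any point with standard fiber. Now let $a,a':S\to P^\circ$ be two maps, and let $a^*\AN{X}\to a'^*\AN{X}$ be an isomorphism over $S$. At a point $s$, it is induced by a unique element of $\Gamma$, by condition \eqref{it:iso}. By universality and the absence of vector fields, it is induced by that element near $s$. Hence $[P^\circ/\Gamma]$ is the open substack of families with standard fibers. It is connected, so it remains to show that it is closed.

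Let $\AN{Y}\to S$ be a family, and let $0\in S$ be a limit of points with standard fibers. We must show that $\AN{Y}_0$ is standard. After resolving a suitable local irreducible component of $S_{\mathrm{red}}$, we may assume that $S$ is a ball with center $0$.

\textbf{Projectivity.} Take $\alpha$ as in condition \eqref{it:ext}. Each $\alpha_s$ has degree one, so it is bimeromorphic. Thus $\AN{Y}_0$ is K\"ahler and Moishezon, hence projective. The maps $\alpha_{s*}:H^2(\AN{Y}_s)\to H^2(V)$ are locally constant morphisms of Hodge structures, and they are bijective on $H^{0,2}$. So an ample class on $\AN{Y}_0$ remains of type $(1,1)$ on every fiber, and it extends to a line bundle on $\AN{Y}$.

We shrink $S$ so that this line bundle is ample on every fiber, and then apply condition \eqref{it:ext} again. We now have a relatively ample line bundle $\AN{L}$, and a morphism $\alpha:\AN{Y}\to V\times S$ which is standard over a non-empty connected open set $U$. Let $a:U\to P^\circ$ be the corresponding map.

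\textbf{Extending the quadric.} Let $\Theta\subset\AN{Y}$ be the union of the components of multiplicity $n$ in the Jacobian divisor of $\alpha$. Over $U$, it is the family of the divisors $\Theta_{a(s)}$. Let $\mathfrak{m}$ be the ideal of $\{o\}\times S$, and set $\mathfrak{a}=\alpha_*\Orb(-3\Theta)$.

In the chart of (Q1), a function with homogeneous parts $f_k$ has order $\min_k(k+\operatorname{ord}_{q_a}f_k)$ along $\Theta_a$. Hence $\mathfrak{a}=(q_{a(s)})+\mathfrak{m}^3$ near $\{o\}\times U$. The image of $\mathfrak{a}\cap\mathfrak{m}^2$ in
\[
\mathfrak{m}^2/\mathfrak{m}^3=\Sym^2T^\vee\otimes\Orb_S
\]
is therefore a coherent subsheaf of rank one. It defines a meromorphic map $S\dashrightarrow\PP(\Sym^2T^\vee)$ extending $a$. By the identity theorem, this map takes values in $P$.

Replace $S$ by a smooth proper modification, so that $a:S\to P$ is holomorphic, and pull everything back. It suffices to prove that every fiber of the new family is standard.

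\textbf{Comparison.} Let $\AN{Z}\subset D\times S$ be the family of the divisors $Z_{a(s)}$. It is flat and proper over $S$, and it is smooth with connected fibers over $U$. So it is irreducible and generically smooth. Let $\pi':\AN{Y}'\to Y\times S$ be its blow-up, with exceptional divisor $\Theta'$. This divisor is a $\PP^1$-bundle over $\AN{Z}$.

The local equation $tu=fv$ shows that $\AN{Y}'_s=X_{a(s)}$ for every $s$. It also shows that $\AN{Y}'$ is locally a hypersurface in a manifold. This hypersurface is smooth outside $\Theta'$ and at a general point of $\Theta'$. Hence $\AN{Y}'$ is normal.

Every prime divisor on $\AN{Y}'$ which is exceptional over $V\times S$ surjects onto $S$. The same is true on $\AN{Y}$, since the Jacobian divisor of $\alpha$ contains no fiber. The map $\AN{Y}\dashrightarrow\AN{Y}'$ is an isomorphism over $U$. It is therefore an isomorphism in codimension one.

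Since $V\times S$ is smooth, $\AN{L}$ is the tensor product of a pullback from $V\times S$ and $\Orb(\AN{D})$, for an exceptional divisor $\AN{D}$. Thus $\AN{D}$ is ample on the fibers of $\alpha$. Its strict transform on $\AN{Y}'$ is a Cartier divisor of the form
\[
\AN{D}'=\pi'^*(M\times S)-c\Theta',
\]
where $M$ is a $\beta$-exceptional divisor on $Y$. The divisor $\AN{D}'$ is ample on the fibers over $V\times U$. Over $(V\setminus\{o\})\times S$, both $\AN{Y}'$ and $\AN{D}'$ are products, so $\AN{D}'$ is ample on the fibers there. By Lemma \ref{lem:ample}, it is also ample on the fibers over $\{o\}\times S$.

Lemma \ref{lem:MM} now gives $\AN{Y}\cong\AN{Y}'$. In particular, every $X_{a(s)}$ is smooth. By \eqref{eq:smooth}, we have $a(S)\subset P^\circ$, and so every fiber is standard.
\end{proof}

\section{Applications}\label{sec:apps}
Let $k_0$ be a totally real number field of degree $d\geq2$, and let $U_+$ be its group of totally positive units. The real embeddings map $U_+$ to $(\C^\times)^d$. By Dirichlet's unit theorem,
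\[
N(k_0)=(\C^\times)^d/(\C^\times\cdot U_+)
\]
is a compact complex torus of dimension $d-1$. Units of number fields were used in a related way by Oeljeklaus and Toma \cite{OT} to construct non-algebraic manifolds.

\begin{lem}\label{lem:torus}
If $k_0$ contains no quadratic field, then every meromorphic function on $N(k_0)$ is constant.
\end{lem}
\begin{proof}
Index the coordinates of $\R^d$ by the embeddings $\sigma$ of $k_0$. Let $J\subset\R^d$ be the subspace of vectors with sum zero, and let $\epsilon_\sigma\in J$ be the orthogonal projections of the basis vectors. Then $N(k_0)$ is the quotient of $J\otimes\C$ by the lattice generated by the vectors $2\pi i\epsilon_\sigma$ and
\[
\Log u=\sum_\sigma\log\sigma(u)\,\epsilon_\sigma,\qquad u\in U_+.
\]

Suppose that there is a non-constant meromorphic function. Its polar divisor gives a non-zero positive semi-definite Hermitian form $h$ on $J\otimes\C$ whose imaginary part is integral on the lattice \cite[Ch.~2]{BL}. Let $\phi$ be the restriction of $2\pi\operatorname{Re}h$ to $J$. This is a non-zero positive semi-definite symmetric form. The numbers
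\[
n_\sigma(u)=\phi(\Log u,\epsilon_\sigma)=\pm\operatorname{Im}h(\Log u,2\pi i\epsilon_\sigma)
\]
are integers. Exponentiating the equality $\phi(\Log u,\Log u')=\phi(\Log u',\Log u)$, we obtain
\[
\prod_\sigma\sigma(u')^{n_\sigma(u)}=\prod_\sigma\sigma(u)^{n_\sigma(u')}.
\]

This is an identity in the Galois closure of $k_0$. Apply an element $\tau$ of the Galois group and take logarithms. Since $\Log U_+$ spans $J$, we find that
\[
\phi(x,\tau^*y)=\phi(\tau^*x,y)\quad\text{for all }x,y\in J,\qquad\text{where }(\tau^*y)_\sigma=y_{\tau\sigma}.
\]
Hence $\tau^*$ acts on the non-zero Euclidean space $J/\ker\phi$ as a self-adjoint operator of finite order. Its square is therefore the identity. So the Galois group acts on this space through an elementary abelian $2$-group, and $J$ contains a character of order at most two. The trivial character does not occur, because the group permutes the embeddings transitively. A character of order two in the permutation representation gives a quadratic subfield of $k_0$, by Frobenius reciprocity. This is a contradiction.
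\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:apps}]
For (1), let $k_0$ be totally real of degree $k+1\geq3$, with Galois group the full symmetric group. It contains no quadratic field. Apply Theorem \ref{thm:main} to the field $B=K\otimes_\Q k_0$. The groups $\Gamma$ and $U_+$ are commensurable, since the unit groups of $B$ and $k_0$ have the same rank. So $G/\Gamma$ is a torus isogenous to $N(k_0)$, and Lemma \ref{lem:torus} applies.

For (2), let $B$ be a central division algebra of degree $k$ over $K$. Then $G=\PGL_k(\C)$. The right-invariant holomorphic $1$-forms descend to $G/\Gamma$, and they are not all closed. So $G/\Gamma$ is not bimeromorphic to a K\"ahler manifold. By \cite{GR}, its algebraic reduction has the form $G/\Gamma\to G/G'$, where $G'\supset\Gamma$ is a closed complex subgroup. The Lie algebra of $G'$ is normalized by the Zariski dense subgroup $\Gamma$, so it is an ideal. It is non-zero because $G/\Gamma$ is not Moishezon. Hence $G'=G$.

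For (3), let $B=K\otimes_\Q k_0$, where $k_0$ is real quadratic. Then $G\cong\C^\times$. The group $\Gamma$ has rank one, and it is torsion-free because $m\geq3$. Thus $G/\Gamma=\C^\times/q^\Z$ for an algebraic number $q$ with $0<|q|<1$. For every such $q$, the $j$-invariant of $\C^\times/q^\Z$ is transcendental, by the theorem of Barr\'e-Sirieix, Diaz, Gramain and Philibert \cite{BDGP}.
\end{proof}

\section{Threefolds}
In this section we prove Theorem \ref{thm:three}. Let $\zeta=e^{2\pi i/7}$. Embed $\Z[\zeta]$ in $\C^3$ by $\zeta\mapsto(\zeta,\zeta^2,\zeta^4)$, and let $A=\C^3/\Z[\zeta]$. The quotient $\overline V=A/\mu_7$ has seven singular points, each of type $\frac17(1,2,4)$. Let $\rho:V\to\overline V$ be the crepant toric resolution of these points. Then $V$ is a simply connected projective threefold with trivial canonical bundle, and $h^{2,0}(V)=h^{2,1}(V)=0$ (see \cite{RY,OS}). In particular, $H^0(T_V)=H^1(T_V)=0$.

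We recall the fan over each singular point. Besides the basis vectors $w_1,w_2,w_3$, its rays are
\[
v_1=\tfrac17(1,2,4),\qquad v_2=\tfrac17(2,4,1),\qquad v_3=\tfrac17(4,1,2).
\]
The $v_j$ span a smooth cone, and each has four neighbors. The relations across the three walls of this cone are
\[
v_3+w_2=2v_2,\qquad v_1+w_1=2v_3,\qquad v_2+w_3=2v_1.
\]
Thus the fiber of $\rho$ over the origin consists of three Hirzebruch surfaces $\Xi_1,\Xi_2,\Xi_3$, which meet transversally at one point $o$. With indices modulo $3$, the curve $C_j=\Xi_{j-1}\cap\Xi_j$ has normal bundle $N_j=\Orb\oplus\Orb(-2)$. The trivial summand is its normal bundle in $\Xi_j$.

Let $\beta:Y\to V$ be the blow-up of $o$, followed by the blow-up of the strict transforms of $C_1,C_2,C_3$.

\begin{lem}\label{lem:datum3}
The pair $(\beta,o)$ is a quadric datum. In toric coordinates $z_1,z_2,z_3$ at $o$, the space $P^\circ$ consists of the conics
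\[
a_1z_2z_3+a_2z_3z_1+a_3z_1z_2=0,\qquad a_1a_2a_3\neq0.
\]
\end{lem}
\begin{proof}
The $C_j$ are the coordinate axes, which gives (Q1). The curve $Z_a$ is a smooth rational curve if $a_1a_2a_3\neq0$. Otherwise it is connected and reducible. This gives (Q2) and the description of $P^\circ$. The discrepancies on $Y$ are $1$ and $2$, which gives (Q4).

The strict transform of $C_j$ has normal bundle $N_j(-o)=\Orb(-1)\oplus\Orb(-3)$. By \eqref{eq:blow}, we have $H^0(T_Y)=0$, and $H^1(T_Y)$ is the kernel of
\[
T_oV=H^1(V,I_oT_V)\to\bigoplus_jH^1(C_j,N_j(-o)).
\]
A vector maps to zero in the $j$th summand exactly when its normal component extends to a section of $N_j$. This means that it is tangent to $\Xi_j$. The three tangent planes meet in $0$, so (Q3) holds.
\end{proof}

Let $\Gamma$ now denote the group of automorphisms of $V$ fixing $o$. Let $U_+$ be the group of totally positive units of the cubic field $k_0=\Q(\zeta+\zeta^{-1})$. It acts on $A$ by diagonal matrices, hence on $V$, and it fixes $o$.

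\begin{lem}\label{lem:aut3}
The group $\Gamma$ lifts to $Y$, and it contains $U_+$ as a normal subgroup of finite index. The action of $U_+$ on $P^\circ$ is free, and $P^\circ/U_+$ is a torus isogenous to $N(k_0)$.
\end{lem}
\begin{proof}
By the negativity lemma, a nef divisor on $V$ has the form $\rho^*M-\Xi$, where $\Xi$ is an effective exceptional $\Q$-divisor. We have $c_2(V)\cdot\rho^*M=0$, because a multiple of $M$ can be moved off the singular points, and $T_V$ is flat outside the exceptional locus. For each exceptional Hirzebruch surface $\Xi'$,
\[
c_2(V)\cdot\Xi'=c_2(\Xi')-K_{\Xi'}^2=-4.
\]
So a nef divisor is orthogonal to $c_2(V)$ exactly when it is pulled back from $\overline V$. It follows that every automorphism of $V$ descends to $\overline V$. This use of $c_2$ follows \cite{OS}.

The fundamental group of the smooth locus of $\overline V$ is $\Z[\zeta]\rtimes\mu_7$, and $\Z[\zeta]$ is a characteristic subgroup. Hence an element of $\Gamma$ lifts to a linear automorphism of $A$ normalizing $\mu_7$. It also permutes the $\Xi_j$, so it lifts to $Y$. The centralizer of $\mu_7$ is $\Z[\zeta]^\times$, and it has finite index in the normalizer. The subgroup $U_+$ is Galois stable and of finite index in $\Z[\zeta]^\times$. This proves the first assertion.

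By Lemma \ref{lem:datum3}, $P^\circ$ is a torsor under the quotient of the torus $(\C^\times)^3/\mu_7$ by the subgroup acting as scalars on $(z_1,z_2,z_3)$. That subgroup corresponds to $v_1+v_2+v_3=(1,1,1)$, so it is the image of the scalars of $\C^3$. The remaining assertions follow.
\end{proof}

There is no Albanese morphism here, so we use extremal contractions instead. For $J\subset\{1,2,3\}$, let $Y_J$ be obtained from $V$ by blowing up $o$ and then the strict transforms of the $C_j$ with $j\in J$. Let $Y'_j$ be the blow-up of $V$ along $C_j$. Let $\AN{C}$ be the collection of varieties over $V$ consisting of $V$, the $Y_J$, the $Y'_j$, and the $X_a$ with $a\in P^\circ$.

\begin{lem}\label{lem:rays}
Every extremal contraction of a member of $\AN{C}$ which is negative on the canonical class is a smooth blow-down, over $V$, onto another member. No member contains a plane with normal bundle $\Orb(-2)$, or an irreducible quadric surface with normal bundle $\Orb(-1)$.
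\end{lem}
\begin{proof}
In this proof, \emph{degree} means degree with respect to the canonical class. This class is effective and exceptional over $V$. So a negative extremal ray is spanned by an extremal curve of one of the exceptional surfaces. We list these curves.

On $Y'_j$, the exceptional surface is $\FF_2$. Its negative section has degree $0$, and its fibers give the blow-down to $V$.

On $Y_J$, the surface over $C_j$ is $\FF_2$. Its negative section has degree $1$, and its fibers give the blow-down to $Y_{J\setminus\{j\}}$. The surface over $o$ is the plane blown up at $|J|$ points. Its normal bundle is $-H$, and the canonical class of $Y_J$ restricts to $-2H+\sum_{j\in J}e_j$. The curves $e_j$ are among the fibers just considered. If $|J|\geq2$, its other extremal curves are the lines through two of the points, which have degree $0$. If $J=\{j\}$, the other extremal class is $H-e_j$, which gives the blow-down to $Y'_j$. If $J=\emptyset$, the lines give the blow-down to $V$.

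On $X_a$, the canonical class restricts to $(-2H+\sum e_j)+L=0$ on the strict transform of $D$. The normal bundle of $Z_a$ is $\Orb(1)\oplus\Orb(-2)$. So $\Theta_a\cong\FF_3$, and its negative section lies in the strict transform of $D$. The surface over $C_j$ is $\FF_2$ blown up at the point $Z_a\cap e_j$. This point is not on the negative section, because a smooth conic through the three coordinate points is not tangent to a coordinate line. The extremal curves of this surface are the negative section, the strict transform of $e_j$, and a fiber of $\Theta_a$. Their degrees are $1$, $0$ and $-1$. Hence the only negative extremal contraction is $X_a\to Y$.

A plane or quadric as in the statement would be covered by curves of negative degree, so it would be exceptional. None appears in the list.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
We check the conditions of Proposition \ref{prop:crit}. By Lemma \ref{lem:rays}, every sequence of negative extremal contractions from $X_a$ to a minimal model has composite $\alpha_a$. So an isomorphism $X_a\to X_{a'}$ covers an automorphism of $V$. This automorphism fixes $o$, which is the center of the only divisor of discrepancy $3$. This proves condition \eqref{it:iso}.

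Let $\AN{Y}\to S$ be as in condition \eqref{it:ext}, and let $U$ be the open set of points with standard fibers. The fibers are K\"ahler with $h^{2,0}=0$ and $h^{3,0}=1$. So they are projective and not uniruled, and the family is projective near $0$. We will blow down the family step by step, shrinking $S$ as needed. At each stage, the fibers over $U$ will belong to $\AN{C}$.

Suppose that the canonical class of $\AN{Y}_0$ is not nef. By Mori's classification \cite[Thms.~3.3 and 3.5]{Mor}, there are two possibilities. Either $\AN{Y}_0$ is the blow-up of a smooth projective threefold along a point or a smooth curve, or it contains one of the surfaces excluded by Lemma \ref{lem:rays}. The normal bundle of such a surface has $H^1=0$, so the surface would deform to the nearby fibers over $U$. Hence the first possibility holds.

As recalled in \S\ref{sec:prelim}, the blow-down extends to the family. The new fibers are projective. So on each fiber over $U$ the blow-down is a negative extremal contraction, and by Lemma \ref{lem:rays} its target belongs to $\AN{C}$.

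After finitely many steps, we reach a family $\AN{V}\to S$ whose central fiber has nef canonical class. The canonical class of a very general fiber is then nef as well, so this holds for some fiber over $U$. That fiber must be $V$. By comparing second Betti numbers, every fiber over $U$ is $V$. Thus $\AN{V}_0$ has trivial canonical bundle, and $h^1(T_{\AN{V}_0})=h^{2,1}(V)=0$. After shrinking $S$, we obtain $\AN{V}\cong V\times S$.

Over a small connected open subset of $U$, the composite $\AN{Y}\to V\times S$ differs from the standard morphism by a family of automorphisms of $V$. This family is constant, since $H^0(T_V)=0$. Composing with its inverse proves condition \eqref{it:ext}.

Hence $[P^\circ/\Gamma]$ is a component of $\AN{M}$. Its members are birational to $V$, so they are simply connected. By Lemma \ref{lem:aut3}, it equals $[N/\Delta]$, where $N=P^\circ/U_+$ and $\Delta=\Gamma/U_+$. Since $k_0$ is cubic, Lemma \ref{lem:torus} shows that $N$ has no non-constant meromorphic functions. The coarse space of a proper algebraic Deligne--Mumford stack is Moishezon, so $[N/\Delta]$ is not algebraizable.
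\end{proof}

\appendix
\section{Finite monodromy}\label{app:mon}
The argument below is the usual construction of polarized moduli from the Hilbert scheme, carried out bimeromorphically.

\begin{proof}[Proof of Theorem \ref{thm:mon}]
Suppose that $f:\AN{X}\to N$ is algebraic. A very general fiber is projective, so the geometric generic fiber is projective. Hence there is a relatively ample line bundle over a finite \'etale cover of a dense Zariski open subset of $N$. So a subgroup of finite index in $\pi_1(N)$ fixes an ample class. By the Hodge index theorem, this subgroup preserves a definite form on the N\'eron--Severi lattice. Its image is therefore finite.

Conversely, suppose that the monodromy is finite. Compact Moishezon manifolds, and morphisms between them, are algebraizable \cite[\S7]{Art}. Images of Moishezon manifolds are Moishezon. So it suffices to dominate $\AN{X}$ by a compact Moishezon manifold, and we may replace $N$ by a finite \'etale cover. Each isomorphism class then occurs only finitely often among the fibers.

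On a suitable cover, $R^2f_*\Z$ has a global section $\lambda$ which is everywhere of type $(1,1)$ and is ample on some fiber. After taking a multiple, we may assume that every line bundle of class $\lambda$ on that fiber is very ample and has no higher cohomology. The line bundles of class $\lambda$ on the fibers of $f$ form a torsor $\AN{P}\to N$ under the family of Picard tori. The compact connected manifold $\AN{Q}=\AN{P}\times_N\AN{X}$ parameterizes triples consisting of a fiber, a line bundle and a point. The pulled back family over $\AN{Q}$ has a section, so it carries a Poincar\'e bundle. Over a dense Zariski open set $\AN{Q}^\circ$, this bundle is very ample and has no higher cohomology on the fibers.

Locally on $\AN{Q}$, choose sections of its direct image which generically form a basis. By flattening \cite{Hir}, they define a meromorphic map to the Hilbert scheme of pointed subschemes of some $\PP^r$. Two choices differ by a meromorphic map to $\PGL_{r+1}$. Let $\AN{H}$ be the Zariski closure of the union of the $\PGL_{r+1}$-orbits coming from $\AN{Q}^\circ$. It is irreducible. By Rosenlicht's theorem \cite{Ros}, finitely many invariant rational functions on $\AN{H}$ separate the general orbits. These pull back to globally defined meromorphic functions on $\AN{Q}$.

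The fibers of $f$ have no non-trivial automorphisms, so only finitely many points of $\AN{Q}^\circ$ give the same orbit. Hence these functions define a generically finite meromorphic map on $\AN{Q}$. Thus $\AN{Q}$ is Moishezon, and it surjects onto $\AN{X}$.
\end{proof}

\end{document}
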